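\documentclass[aps,pra,11pt,onecolumn,nofootinbib,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\newcommand{\D}{\mathbb{D}}
\newcommand{\DP}{D^{\mathbb{P}}_\alpha}
\newcommand{\QP}{Q^{\mathbb{P}}_\alpha}
\newcommand{\Dz}{D_{\alpha,\alpha-1}}
\newcommand{\Qz}{Q_{\alpha,\alpha-1}}
\newcommand{\Dbar}{\overline{D}_\alpha}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{\Large Maximal R\'enyi Relative Entropy for $\alpha>2$:\\
Sharp Corrections and von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

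\begin{abstract}
Rubboli showed that, in finite dimensions, the largest quantum extension of the R\'enyi relative entropy of order $\alpha>2$ is the $\alpha$-$z$ relative entropy $\Dz$. We determine the largest extension for normal states on arbitrary von Neumann algebras. It equals $\Dz$ if the two states can be prepared from distributions of finite R\'enyi relative entropy, and it is infinite otherwise. For a given pair it differs from $\Dz$ at no more than one order, and this exception does occur. We also sharpen the finite-dimensional theorem. On $n$ copies of any noncommuting faithful pair, the prepared relative entropy exceeds $n\Dz$ by $\frac{\log n}{2(\alpha-1)}+O(1)$, whereas the previous estimate placed the excess between $0$ and $(d-1)\log(n+1)$ in dimension $d$. We locate the constant term, through a quantum Fisher information, in an interval of length less than $\frac{1}{2(\alpha-1)}$. As an application, exact conversion of classical into quantum pairs has a logarithmic overhead whenever its rate is set by an order in $(2,\infty)$.
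\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum relative entropy is an additive functional of two states that no channel can increase. The classical R\'enyi relative entropy
\begin{equation}
D_\alpha(p\|q)=\frac{1}{\alpha-1}\log\sum_x p_x^\alpha q_x^{1-\alpha}
\end{equation}
has many extensions of this kind. All of them lie below the prepared relative entropy $\DP(\rho\|\sigma)$, the infimum of $D_\alpha(p\|q)$ over the classical pairs that some channel maps to $(\rho,\sigma)$.

For $\alpha\le2$, Matsumoto identified $\DP$ with the geometric R\'enyi relative entropy~\cite{matsumoto}, and Hiai extended this theory to von Neumann algebras~\cite{hiai}. The range $\alpha>2$ was settled in finite dimensions by Rubboli~\cite{rubboli}. There the largest extension is
\begin{equation}
\Dz(\rho\|\sigma)=\frac1{\alpha-1}\log\Tr\Big[\big(\rho^{\frac{\alpha}{2(\alpha-1)}}\sigma^{-1}\rho^{\frac{\alpha}{2(\alpha-1)}}\big)^{\alpha-1}\Big],
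\end{equation}
a member of the $\alpha$-$z$ family~\cite{audenaert}. The proof rests on the estimate
\begin{equation}\label{eq:old}
0\le \DP(\rho\|\sigma)-\Dz(\rho\|\sigma)\le\log|\spec(\rho)|,
\end{equation}
whose right-hand side is at most $(d-1)\log(n+1)$ for $n$ copies in dimension $d$. Roy has since described all extensions for faithful finite-dimensional states, and lists the passage to von Neumann algebras among the remaining questions~\cite{roy}. To our knowledge, \eqref{eq:old} has not been improved. It gives no upper bound when $\rho$ has infinitely many eigenvalues, and it leaves the true size of the gap open.

\bigskip

We first remove the restriction on the dimension. Define
\begin{equation}
\Dbar(\rho\|\sigma)=\begin{cases}\Dz(\rho\|\sigma),&\DP(\rho\|\sigma)<\infty,\\ +\infty,&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\alpha\in(2,\infty)$, and consider normal states on arbitrary von Neumann algebras.
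\begin{enumerate}
\item We have $\lim_n\frac1n\DP(\rho^{\otimes n}\|\sigma^{\otimes n})=\Dbar(\rho\|\sigma)$, and $\Dbar$ is the largest quantum relative entropy that reduces to $D_\alpha$ on classical states.
\item For each pair, $\Dbar(\rho\|\sigma)=\Dz(\rho\|\sigma)$ at all orders in $(2,\infty)$ with at most one exception.
\item For each order, there are faithful density operators on a separable Hilbert space with $\Dz(\rho\|\sigma)<\infty=\Dbar(\rho\|\sigma)$.
\item Every extension $\D_\alpha$ that is lower semicontinuous in norm satisfies $\D_\alpha\le\Dz$ on all pairs.
\end{enumerate}
\end{theorem}

In finite dimensions $\Dbar=\Dz$, which recovers the theorem of~\cite{rubboli}. Item 3 shows that its verbatim extension to infinite dimensions is false.

The counterexample comes from our second result, which replaces~\eqref{eq:old} by sharp bounds. Let $\rho,\sigma$ be finite-dimensional states with $\supp\rho\subseteq\supp\sigma$. Put $a=\alpha-1$ and $\theta=1/a$, and define on $\supp\rho$
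\begin{equation}\label{eq:tau}
Y=\rho^{\frac{1+\theta}{2}}\sigma^{-1}\rho^{\frac{1+\theta}{2}},\qquad
\tau=\frac{Y^a}{\Tr Y^a},\qquad \tau_t=\rho^{it/2}\tau\rho^{-it/2}.
\end{equation}
If $\tau=\sum_j\lambda_j\proj{j}$, the quantum Fisher information of the curve $t\mapsto\tau_t$ is
\begin{equation}
F=\frac12\sum_{j,k}\frac{(\lambda_j-\lambda_k)^2}{\lambda_j+\lambda_k}\,|\langle j|\log\rho|k\rangle|^2 .
\end{equation}
For states with coinciding supports, $F=0$ exactly when $\rho$ and $\sigma$ commute. If $F>0$, the group of periods $\Lambda=\{t:\tau_t=\tau\}$ is $\{0\}$ or $T\mathbb Z$ for some $T>0$. We then set
\begin{equation}\label{eq:beta}
\beta(t)=\frac{\sin\pi\theta}{2\theta(\cosh\pi t+\cos\pi\theta)},\qquad
\bar\beta(t)=\sum_{\lambda\in\Lambda}\beta(t+\lambda),\qquad
h=-\int\beta(t)\log\bar\beta(t)\dd t .
\end{equation}
Thus $h$ is the differential entropy of the probability density $\beta$ reduced modulo $\Lambda$.

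\begin{theorem}\label{thm:sharp}
Let $\alpha\in(2,\infty)$, and let $\rho,\sigma$ be finite-dimensional states with $\supp\rho\subseteq\supp\sigma$.
\begin{enumerate}
\item The bound
\begin{equation}\label{eq:oneshot}
\DP(\rho\|\sigma)-\Dz(\rho\|\sigma)\le\frac{\log|\spec(\rho)|}{\alpha-1}
\end{equation}
holds, and it is optimal for every $\alpha$ and every value of $|\spec(\rho)|$.
\item If $F=0$, then $\DP(\rho^{\otimes n}\|\sigma^{\otimes n})=n\Dz(\rho\|\sigma)$ for all $n$. If $F>0$, then
\begin{equation}\label{eq:sharp}
\DP(\rho^{\otimes n}\|\sigma^{\otimes n})=n\Dz(\rho\|\sigma)+\frac1{\alpha-1}\Big(\frac12\log\frac{nF}{2\pi}+h-r_n\Big),
\end{equation}
where
\begin{equation}
0\le\liminf_n r_n\le\limsup_n r_n\le\kappa_\alpha:=\frac{\alpha-2}{2}\log\frac{\alpha-1}{\alpha-2}<\frac12 .
\end{equation}
\end{enumerate}
\end{theorem}

The coefficient of $\log n$ is therefore exact, and it depends on neither the states nor the dimension. The constant term is fixed only up to the window $[0,\kappa_\alpha]$; we do not prove that $r_n$ converges.

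For Theorem~\ref{thm:sharp}, we write $\DP$ as a convex program and bound it from both sides by complex interpolation, in the form given by Sutter, Berta and Tomamichel~\cite{sbt}. Both bounds measure how many distinguishable states lie on the curve $\tau_t^{\otimes n}$. This accounts for the term $\frac12\log\frac{nF}{2\pi}$, which is familiar from universal coding~\cite{rissanen}. For Theorem~\ref{thm:main}, we trade the spectral correction in~\eqref{eq:old} for a small increase of the order.

\bigskip

\textbf{Applications.} The optimal rate for converting a classical pair into a quantum pair was found in~\cite{rubboli}. Corollary~\ref{cor:overhead} shows that, if this rate is set by an order in $(2,\infty)$ and the targets do not commute, at least of order $\log n$ further input copies are needed.

\section{Preliminaries}

\subsection{Notation}

Logarithms are natural. Throughout, $\alpha\in(2,\infty)$, $a=\alpha-1$ and $\theta=1/a\in(0,1)$. We apply the operator Jensen inequality to the operator concave function $s^\theta$ and the operator convex function $s^{-\theta}$. We also use the operator Cauchy--Schwarz inequality
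\begin{equation}\label{eq:CS}
\Big(\sum_jU_jV_j\Big)^\dagger\Big(\sum_jU_jV_j\Big)\le\Big\|\sum_jU_jU_j^\dagger\Big\|_\infty\sum_jV_j^\dagger V_j .
\end{equation}
A normal positive functional $\rho$ on a von Neumann algebra $\cM$ is identified with its density in the Haagerup space $L_1(\cM)$. Its support projection is $s(\rho)$, and $\Tr\rho=\rho(I)$. For $B\in s(\rho)\cM s(\rho)$ we write $\|B\|_{p,\rho}=\|\rho^{1/2p}B\rho^{1/2p}\|_p$. The facts about these spaces that we need are stated as (A1)--(A4) in Appendix~\ref{app}.

\subsection{Quantum and prepared relative entropies}

A channel is the predual of a normal unital completely positive map. A \emph{quantum relative entropy} assigns a value in $[0,\infty]$ to each pair of normal states, is additive under tensor products, and obeys the data-processing inequality (DPI). We call it an \emph{extension} of $D_\alpha$ if it equals $D_\alpha$ on abelian algebras.

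On a general algebra, $\Dz=\frac1a\log\Qz$ is defined by~\cite{kato,hj}
\begin{equation}\label{eq:defQ}
\Qz(\rho\|\sigma)=\|X\|_{2a}^{2a}\quad\text{if}\quad\rho^{\frac{1+\theta}2}=\sigma^{1/2}X\ \text{ with }X\in s(\sigma)L_{2a}(\cM),
\end{equation}
and by $\Qz=\infty$ if no such $X$ exists. It reduces to $D_\alpha$ on abelian algebras, is additive on pairs where it is finite~\cite{kato}, and satisfies the DPI for $\alpha\ge2$~\cite{hj}. By (A1), it is nonincreasing in $\sigma$. If $\rho$ is dominated by a multiple of $\sigma$, then (A1) gives $v\in s(\sigma)\cM s(\rho)$ with
\begin{equation}\label{eq:bounded}
\rho^{1/2}=\sigma^{1/2}v,\qquad\text{and hence}\qquad\Qz(\rho\|\sigma)=\|v^\dagger v\|_{a,\rho}^a .
\end{equation}

A preparation of $(\rho,\sigma)$ consists of distributions $p,q$ on a finite or countable alphabet and normal states $\omega_x$ with $\rho=\sum_xp_x\omega_x$ and $\sigma=\sum_xq_x\omega_x$. The infimum of $D_\alpha(p\|q)$ over preparations is $\DP=\frac1a\log\QP$, where
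\begin{equation}\label{eq:decomp}
\QP(\rho\|\sigma)=\inf\Big\{\sum_xt_x^a\Tr\rho_x\ :\ \rho_x\ge0,\ t_x>0,\ \sum_x\rho_x=\rho,\ \sum_x\frac{\rho_x}{t_x}\le\sigma\Big\}.
\end{equation}
Indeed, a preparation with $D_\alpha(p\|q)<\infty$ gives $\rho_x=p_x\omega_x$ and $t_x=p_x/q_x$ on the letters with $p_x>0$. In the other direction, the remainder $\sigma-\sum_x\rho_x/t_x$ is assigned to one more letter with $p_x=0$ (compare~\cite{matsumoto,rubboli}). We call a feasible family in~\eqref{eq:decomp} a \emph{decomposition}, and the objective its \emph{cost}.

We use~\eqref{eq:defQ} and~\eqref{eq:decomp} for unnormalized pairs as well. Both quantities are multiplied by $r^\alpha s^{-a}$ under $(\rho,\sigma)\mapsto(r\rho,s\sigma)$. Decompositions can be sent through channels, concatenated and tensored. Hence $\QP$ satisfies the DPI, is subadditive under sums of pairs, and is submultiplicative under tensor products.

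\subsection{A convex program in finite dimensions}

From here to the end of Section~\ref{sec:ach}, the states are finite-dimensional, $\supp\rho\subseteq\supp\sigma$, and all auxiliary operators act on $\supp\rho$. Put
\begin{equation}
A=\rho^{1/2}\sigma^{-1}\rho^{1/2},\qquad Q=\Qz(\rho\|\sigma),\qquad H=\tfrac12\log\rho,\qquad X_t=e^{itH}Xe^{-itH}.
\end{equation}
Then $A>0$ and $\rho^{\theta/2}A\rho^{\theta/2}=Y=Q^\theta\tau^\theta$. The Hermitian solution $L$ of
\begin{equation}\label{eq:SLD}
\tau L+L\tau=2i[H,\tau]
\end{equation}
satisfies $\Tr\tau L=0$ and $\Tr\tau L^2=F$. We study the gap
\begin{equation}
\Delta_n=\log\QP(\rho^{\otimes n}\|\sigma^{\otimes n})-n\log Q .
\end{equation}
For $n$ copies, $\tau$ is replaced by $\tau^{\otimes n}$, and the rotation $X\mapsto X_t$ acts on every copy.

The next lemma adapts to preparations the Jensen argument used for measured relative entropies in~\cite{bft}. The resulting program resembles the one introduced in~\cite{ff}.

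\begin{lemma}\label{lem:convex}
We have $\QP(\rho\|\sigma)=\min\{\Tr\rho C:\ C\ge0,\ C^\theta\ge A\}$.
\end{lemma}

\begin{proof}
For $E\ge0$, the conditions $\rho^{1/2}E\rho^{1/2}\le\sigma$ and $E\le A^{-1}$ are equivalent, since both say that $\|\sigma^{-1/2}\rho^{1/2}E^{1/2}\|_\infty\le1$.

Given a decomposition of finite cost, the operators $M_x=\rho^{-1/2}\rho_x\rho^{-1/2}$ sum to $I$. The cost equals $\Tr\rho C$ for $C=\sum_xt_x^aM_x$. Jensen's inequality gives $C^{-\theta}\le\sum_xM_x/t_x\le A^{-1}$, so $C$ is feasible.

Conversely, let $C$ be feasible, with spectral decomposition $C^\theta=\sum_xt_xP_x$. Then $\rho_x=\rho^{1/2}P_x\rho^{1/2}$ defines a finite decomposition of cost $\Tr\rho C$, because $C^{-\theta}\le A^{-1}$. The minimum is attained since the sublevel sets are compact.
\end{proof}

In particular, countable alphabets do not change $\DP$ in finite dimensions.

We need one case of the Stein--Hirschman theorem~\cite[Theorem~3.1]{sbt}. Let $G(z)$ be an entire matrix function that is bounded on the strip $0\le\operatorname{Re}z\le1$ and unitary on the imaginary axis. Then, for $p\in[1,\infty]$,
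\begin{equation}\label{eq:SH}
\log\|G(\theta)\|_{p/\theta}\le\theta\int\beta(t)\log\|G(1+it)\|_p\dd t .
\end{equation}
The density $\beta$ is even, and $\log\beta$ is Lipschitz by~\eqref{eq:beta}. The same is then true of $\bar\beta$.

\section{Converse bound}

Data processing gives only $\Delta_n\ge0$. To do better, we use a test $W$ that is large on $\tau$ and whose rotations $W_t$ have little overlap.

\begin{lemma}\label{lem:lower}
Let $W\ge0$ be nonzero, and let $w>0$ be a function such that $w$ and $\beta\log(w/\beta)$ are integrable. Then
\begin{equation}
\Delta_1\ge a\log\Tr[\tau W^\theta]-\log\Big\|\int w(t)W_t\dd t\Big\|_\infty+\int\beta(t)\log\frac{w(t)}{\beta(t)}\dd t .
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume $W>0$. Let $C$ be optimal in Lemma~\ref{lem:convex}, and put $S=\rho^{1/2}C\rho^{1/2}$ and $G(z)=C^{z/2}\rho^{z/2}W^{z/2}$. Feasibility gives $G(\theta)^\dagger G(\theta)\ge W^{\theta/2}YW^{\theta/2}$. Since $\|\tau^{1-\theta}\|_{1/(1-\theta)}=1$, H\"older's inequality yields
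\begin{equation}
\|G(\theta)\|_{2a}^2\ge\|Y^{1/2}W^\theta Y^{1/2}\|_a\ge\Tr[Y^{1/2}W^\theta Y^{1/2}\tau^{1-\theta}]=Q^\theta\Tr[\tau W^\theta].
\end{equation}
On the other hand, $\|G(1+it)\|_2^2=\Tr[SW_t]$. By~\eqref{eq:SH} with $p=2$ and the concavity of the logarithm,
\begin{equation}
\log Q+a\log\Tr[\tau W^\theta]\le\int\beta\log\Tr[SW_t]\dd t\le\log\int w\Tr[SW_t]\dd t-\int\beta\log\frac w\beta\dd t .
\end{equation}
The claim follows because $\Tr S=\QP(\rho\|\sigma)$.
\end{proof}

For many copies, we build $W$ from a covariant version of the two-stage measurement of quantum estimation theory~\cite{bg}. Covariance reduces the operator norm above to a scalar integral.

\begin{proposition}\label{prop:converse}
If $F>0$, then $\liminf_n\big(\Delta_n-\frac12\log\frac{nF}{2\pi}\big)\ge h-\kappa_\alpha$.
\end{proposition}

\begin{proof}
\emph{The test.} For $X>0$, let $L(X)$ solve~\eqref{eq:SLD} with $X$ in place of $\tau$. For all other Hermitian $X$, set $L(X)=0$. This function is smooth near $\tau$ and satisfies $L(X_t)=L(X)_t$.

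Let $d=\dim\supp\rho$ and $m=\lfloor\sqrt n\rfloor$. Measure each of the first $m$ copies with the uniform POVM $d\proj\psi\dd\psi$, and form
\begin{equation}
X=\frac1m\sum_{j=1}^m\big((d+1)\proj{\psi_j}-I\big).
\end{equation}
Then measure $L(X)$ on each remaining copy, and let $\ell$ be the average of the results. Call the resulting POVM $\mathsf M$. Conjugating it by $e^{itH}$ on every copy relabels the outcome $(X,\ell)$ as $(X_t,\ell)$.

Let $u(X)=\Tr[\tau L(X)]$, and let $\varphi_n$ be the centered Gaussian density of variance $(1-\theta)F/n$. For $\delta>0$ below the least eigenvalue of $\tau$, define
\begin{equation}
g(X,\ell)=\mathbf 1\{\|X-\tau\|_2\le\delta\}\,\varphi_n\big(\ell-u(X)\big),\qquad W=\int g\dd\mathsf M .
\end{equation}
Fix $\varepsilon>0$ and take $w(t)=e^{-\varepsilon|t|}\beta(t)/\bar\beta(t)$. This function is even, its logarithm is Lipschitz, and
\begin{equation}\label{eq:w}
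w(t)\le e^{-\varepsilon|t|},\qquad\sum_{\lambda\in\Lambda}w(t+\lambda)\le1,\qquad\int\beta\log\frac w\beta\dd t=h-\varepsilon\int\beta|t|\dd t .
\end{equation}

\emph{The trace term.} In the state $\tau^{\otimes n}$, the estimator $X$ is an average of independent bounded variables with mean $\tau$. Thus $X\to\tau$ in probability. Given $X$ in the $\delta$-ball, $\ell$ is an average of $n-m$ independent, identically distributed and uniformly bounded variables. Their mean is $u(X)$, and their variance tends to $F$ as $X\to\tau$. By the Berry--Esseen theorem, $\sqrt{n/F}\,(\ell-u(X))$ converges in law to a standard Gaussian $Z$. Since $\mathbb E\,e^{-\theta Z^2/(2(1-\theta))}=\sqrt{1-\theta}$, Jensen's inequality gives
\begin{equation}
\Tr[\tau^{\otimes n}W^\theta]\ge\mathbb E\,g^\theta=\Big(\frac{n}{2\pi(1-\theta)F}\Big)^{\theta/2}\big(\sqrt{1-\theta}+o(1)\big).
\end{equation}
As $\frac{a-1}2\log(1-\theta)=-\kappa_\alpha$, this reads
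\begin{equation}\label{eq:traceterm}
a\log\Tr[\tau^{\otimes n}W^\theta]\ge\frac12\log\frac n{2\pi F}-\kappa_\alpha+o(1).
\end{equation}

\emph{The norm term.} By covariance, and because $w$ is even,
\begin{equation}\label{eq:J}
\Big\|\int w(t)W_t\dd t\Big\|_\infty\le J(\delta):=\sup_{n,X,\ell}\int w(t)\,g(X_t,\ell)\dd t .
\end{equation}
We claim that $\limsup_{\delta\to0}J(\delta)\le1/F$. Fix a small $\eta>0$ and let $\delta\le\eta$. Call $t$ a \emph{visit} if $\|X_t-\tau\|_2\le\delta$. Only visits contribute to~\eqref{eq:J}. The implied constants below do not depend on $n,X,\ell,\delta$ or $\eta$.

Suppose that an interval $\mathcal I$ of length $2\eta$ contains a visit. Then $\|X_t-\tau\|_2=O(\eta)$ on $\mathcal I$, and therefore
\begin{equation}
\frac{\mathrm d}{\mathrm dt}u(X_t)=-\Tr\big[i[H,\tau]L(X_t)\big]=-F+O(\eta).
\end{equation}
Since $\varphi_n$ integrates to one, a change of variables shows that $\mathcal I$ contributes at most $\sup_{\mathcal I}w/(F-O(\eta))$.

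Partition $\{|t|>R\}$ into intervals of length $2\eta$. By the first bound in~\eqref{eq:w}, we can choose $R=R(\eta)$ so that together they contribute at most $\eta$. Next, suppose that $t_0\in[-R,R]$ is a visit. Every other visit $t\in[-R,R]$ satisfies $\|\tau_{t-t_0}-\tau\|_2\le2\delta$. By compactness of $[-2R,2R]$, this forces $t-t_0$ to lie within $\eta$ of $\Lambda$ once $\delta$ is small enough. These visits are then covered by the intervals of length $2\eta$ centered on $t_0+\Lambda$. By the second bound in~\eqref{eq:w} and the Lipschitz property, they contribute at most $e^{O(\eta)}/(F-O(\eta))$. Letting $\eta\to0$ proves the claim.

Finally, insert~\eqref{eq:w}, \eqref{eq:traceterm} and~\eqref{eq:J} into Lemma~\ref{lem:lower} for $n$ copies. Let $n\to\infty$, then $\delta\to0$, and then $\varepsilon\to0$.
\end{proof}

\section{Achievability}\label{sec:ach}

We now turn any state that dominates the curve $\tau_t$ into a preparation. Here $D_{\max}(\tau\|\omega)=\log\min\{c:\tau\le c\,\omega\}$.

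\begin{lemma}\label{lem:upper}
For every state $\omega>0$ on $\supp\rho$,
\begin{equation}
\Delta_1\le\int\beta(t)\,D_{\max}(\tau_t\|\omega)\dd t .
\end{equation}
\end{lemma}

\begin{proof}
Denote the integral by $\mu$. Put $C_0=\rho^{-1/2}\omega\rho^{-1/2}$ and $G(z)=\tau^{z/2}\rho^{-z/2}C_0^{-z/2}$. Then
\begin{equation}
\|G(1+it)\|_\infty^2=\|\tau_t^{1/2}\omega^{-1}\tau_t^{1/2}\|_\infty=e^{D_{\max}(\tau_t\|\omega)} .
\end{equation}
Inequality~\eqref{eq:SH} with $p=\infty$ gives
\begin{equation}
Q^{-\theta}C_0^{-\theta/2}AC_0^{-\theta/2}=G(\theta)^\dagger G(\theta)\le e^{\theta\mu}I .
\end{equation}
Hence $C=Qe^\mu C_0$ is feasible in Lemma~\ref{lem:convex}, and $\Tr\rho C=Qe^\mu$.
\end{proof}

To choose $\omega$ for many copies, we pass to a purification whose generator has variance $F/4$, a standard device in quantum metrology~\cite{fi}.

\begin{proposition}\label{prop:ach}
If $F>0$, then $\limsup_n\big(\Delta_n-\frac12\log\frac{nF}{2\pi}\big)\le h$.
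\end{proposition}

\begin{proof}
Regard an operator $V$ on $\supp\rho$ as a bipartite vector with marginal $VV^\dagger$. By~\eqref{eq:SLD}, the operator $H'=-\tau^{-1/2}(H+iL/2)\tau^{1/2}$ is Hermitian. Thus $\widehat HV=HV+VH'$ defines a Hamiltonian, which acts on marginals as $X\mapsto X_t$. Since $\widehat H\tau^{1/2}=-\frac i2L\tau^{1/2}$, it has mean $0$ and variance $F/4$ in the vector $\tau^{1/2}$. Let $\Psi=(\tau^{1/2})^{\otimes n}$, let $\widehat H_n$ be the sum of $\widehat H$ over the copies, and put $\nu=\sqrt{nF}$.

Fix $\varepsilon\in(0,1)$, and consider the following density and its Fourier transform:
\begin{equation}
k(s)=(1-\varepsilon)\frac{e^{-s^2/2}}{\sqrt{2\pi}}+\frac\varepsilon2e^{-|s|},\qquad\hat k(x)=(1-\varepsilon)e^{-x^2/2}+\frac\varepsilon{1+x^2}.
\end{equation}
Let $\Phi=\hat k(\widehat H_n/\nu)^{-1}\Psi$, and let $\xi$ be its marginal. Then $\Psi=\int\nu k(\nu s)\,e^{is\widehat H_n}\Phi\dd s$. For a fixed $b>0$, apply the Cauchy--Schwarz inequality with weight $e^{-b|s|}$ and take marginals. For large $n$, this gives
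\begin{equation}\label{eq:local}
\tau^{\otimes n}\le N_n\int e^{-b|s|}\xi_s\dd s,\qquad N_n=\nu\int k(s)^2e^{b|s|/\nu}\dd s=\nu\big(\|k\|_2^2+o(1)\big).
\end{equation}

Let $c$ be a Lipschitz constant of $\log\beta$. As $\Lambda$ is discrete, we can fix $b$ so large that $\sum_{\lambda\in\Lambda}e^{-(b-c)|y-\lambda|}\le1+\varepsilon$ for all $y\in\mathbb R$. Rotate~\eqref{eq:local} by $t+\lambda$, multiply by $\beta(t+\lambda)$, and sum over $\lambda\in\Lambda$. Using $\tau_{t+\lambda}=\tau_t$ and $\beta(t+\lambda)\le\beta(s)e^{c|s-t-\lambda|}$, we find
\begin{equation}
\bar\beta(t)\,\tau_t^{\otimes n}\le(1+\varepsilon)N_n\int\beta(s)\,\xi_s\dd s\qquad\text{for all }t .
\end{equation}
The last integral has trace $\|\Phi\|^2$. Using its normalization as $\omega$ in Lemma~\ref{lem:upper} yields
\begin{equation}\label{eq:almost}
\Delta_n\le\log\big((1+\varepsilon)N_n\|\Phi\|^2\big)+h .
\end{equation}

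In the vector $\Psi$, the observable $\widehat H_n/\nu$ converges in law to a centered Gaussian $Z$ of variance $1/4$, and its sixth moments are bounded. Moreover, $\hat k(x)^{-2}\le\varepsilon^{-2}(1+x^2)^2$. By uniform integrability,
\begin{equation}
\lim_n\|\Phi\|^2=\mathbb E\,\hat k(Z)^{-2}\le\frac{\mathbb E\,e^{Z^2}}{(1-\varepsilon)^2}=\frac{\sqrt2}{(1-\varepsilon)^2}.
\end{equation}
Since $\|k\|_2^2\to1/(2\sqrt\pi)$ as $\varepsilon\to0$, the proposition follows from~\eqref{eq:almost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $F>0$, item 2 combines Propositions~\ref{prop:converse} and~\ref{prop:ach}. If $F=0$, then $\tau_t=\tau$, and Lemma~\ref{lem:upper} with $\omega=\tau^{\otimes n}$ gives $\Delta_n\le0$. Lemma~\ref{lem:lower} with $W=I$ and $w=\beta$ gives $\Delta_n\ge0$.

For item 1, let $\omega$ be the pinching of $\tau$ by the eigenprojections of $\rho$. It is also the pinching of every $\tau_t$, so $\tau_t\le|\spec(\rho)|\,\omega$ by the pinching inequality~\cite{hayashi}. Lemma~\ref{lem:upper} now gives~\eqref{eq:oneshot}.

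For optimality, take $\rho\propto\sum_{j=1}^me^{-gj}\proj j$ with $g>0$. Let $W$ project onto $m^{-1/2}\sum_j|j\rangle$, and let $\tau=(1-\varepsilon)W+\varepsilon I/m$. The state $\sigma\propto\rho^{(1+\theta)/2}\tau^{-\theta}\rho^{(1+\theta)/2}$ produces this $\tau$ in~\eqref{eq:tau}. By the Riemann--Lebesgue lemma, $\int\beta W_t\dd t\to I/m$ as $g\to\infty$. Lemma~\ref{lem:lower} with $w=\beta$ then gives $\liminf_{g\to\infty}\Delta_1\ge\log m+a\log(1-\varepsilon)$, and $\varepsilon>0$ is arbitrary.
\end{proof}

\section{The maximal extension on von Neumann algebras}

\subsection{A bound independent of the dimension}

By Theorem~\ref{thm:sharp}, the difference $\DP-\Dz$ has no bound independent of the dimension. Such a bound does hold once the order of the second term is raised.

\begin{proposition}\label{prop:free}
For $2<\alpha<\gamma<\infty$ there is a finite constant $c(\alpha,\gamma)$ such that all normal states on every von Neumann algebra satisfy
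\begin{equation}
\DP(\rho\|\sigma)\le D_{\gamma,\gamma-1}(\rho\|\sigma)+c(\alpha,\gamma).
\end{equation}
\end{proposition}

\begin{proof}
Put $b=\gamma-1$ and $\zeta=1/b<\theta$. We first show that, for every faithful normal state $\rho$ and every positive $A\in\cM$, there is a positive $C\in\cM$ with
\begin{equation}\label{eq:claim}
C^\theta\ge A,\qquad\rho(C)\le c_1\|A\|_{b,\rho}^a,
\end{equation}
where $c_1$ depends only on $\alpha$ and $\gamma$. By scaling, it suffices to achieve $\rho(C)\le c_1$ when $\|A\|_{b,\rho}\le1$.

\emph{Finite algebras.} Suppose that $\rho$ has a bounded and boundedly invertible density with respect to a faithful normal finite trace $\Tr$. Let $P_j$ be the spectral projection of this density for $(e^{-j-1},e^{-j}]$. Only finitely many $P_j$ are nonzero. The operator $\tilde\rho=\sum_je^{-j}P_j$ commutes with $\rho$ and satisfies $\rho\le\tilde\rho\le e\rho$. Hence $\omega=(\tilde\rho^{\zeta/2}A\tilde\rho^{\zeta/2})^b$ has $\Tr\omega\le e$. For $s\ge0$, summing two geometric series gives
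\begin{equation}
f_j(s):=\frac{(e^js)^\zeta}{(1+e^js)^\theta},\qquad\sum_{j\in\mathbb Z}f_j(s)\le c_0:=\frac1{1-e^{-\zeta}}+\frac1{1-e^{\zeta-\theta}} .
\end{equation}
Apply~\eqref{eq:CS} to the identity
\begin{equation}
\omega^{\zeta/2}\tilde\rho^{-\zeta/2}=\sum_jf_j(\omega)^{1/2}\cdot(I+e^j\omega)^{\theta/2}P_j,
\end{equation}
and then use Jensen's inequality. The result is
\begin{equation}
A\le c_0\sum_jP_j(I+e^j\omega)^\theta P_j\le c_0\Big(I+\sum_je^jP_j\omega P_j\Big)^\theta .
\end{equation}
So $C=c_0^a(I+\sum_je^jP_j\omega P_j)$ satisfies $C^\theta\ge A$ and $\rho(C)\le c_0^a(1+e)$.

\emph{General algebras.} We use the Haagerup reduction (A4), which was brought to asymptotic problems of this kind in~\cite{fgr}. The operators $A_k=\mathcal E_k(A)$ have $\|A_k\|_{b,\hat\rho}\le1$ by (A3). Let $C_k\in\mathcal R_k$ be the operator just constructed for $A_k$, and set
\begin{equation}
C=2^{a-1}\,\mathcal E\big(C_k+|A-A_k|^a\big).
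\end{equation}
Jensen's inequality gives $C^\theta\ge\mathcal E(C_k^\theta+|A-A_k|)\ge\mathcal E(A)=A$. The sequence $A_k$ is bounded and converges strongly to $A$, so $\hat\rho(|A-A_k|^a)\le1$ for large $k$. This proves~\eqref{eq:claim} with $c_1=2^{a-1}(c_0^a(1+e)+1)$.

\emph{The preparation.} Now let $\rho,\sigma$ be states with $Q'=Q_{\gamma,\gamma-1}(\rho\|\sigma)<\infty$; note that $Q'\ge1$. For $\varepsilon>0$, write $\rho^{1/2}=(\sigma+\varepsilon\rho)^{1/2}v_\varepsilon$ as in~\eqref{eq:bounded}. Then
\begin{equation}
\|v_\varepsilon^\dagger v_\varepsilon\|_{b,\rho}^b=Q_{\gamma,\gamma-1}(\rho\|\sigma+\varepsilon\rho)\le Q' .
\end{equation}
Apply~\eqref{eq:claim} to $v_\varepsilon^\dagger v_\varepsilon$ in $s(\rho)\cM s(\rho)$, and call the result $C_\varepsilon$. In that algebra, let $M_{j,\varepsilon}$ be the spectral projection of $C_\varepsilon^\theta$ for $[0,1]$ if $j=0$, and for $(2^{j-1},2^j]$ if $j\ge1$. The operator $B=\sum_j2^jM_{j,\varepsilon}$ dominates $v_\varepsilon^\dagger v_\varepsilon$, so $v_\varepsilon B^{-1}v_\varepsilon^\dagger\le I$. Also $B^a\le I+2^aC_\varepsilon$. Consequently,
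\begin{equation}\label{eq:eps}
\sum_j2^{-j}\rho^{1/2}M_{j,\varepsilon}\rho^{1/2}\le\sigma+\varepsilon\rho,\qquad\sum_j2^{aj}\rho(M_{j,\varepsilon})\le(1+2^ac_1)\,Q'^{\,a/b}.
\end{equation}
Along a subnet with $\varepsilon\to0$, each $M_{j,\varepsilon}$ converges weak$^*$ to some $M_j\ge0$, and $\sum_jM_j\le s(\rho)$. Both inequalities in~\eqref{eq:eps} pass to the limit, as one sees on finite partial sums. The second one makes $\sum_{j>J}\rho(M_{j,\varepsilon})$ tend to zero as $J\to\infty$, uniformly in $\varepsilon$. Hence $\sum_j\rho(M_j)=1$, and so $\sum_jM_j=s(\rho)$. Therefore $\rho_j=\rho^{1/2}M_j\rho^{1/2}$ and $t_j=2^j$ form a decomposition of $(\rho,\sigma)$. This proves the proposition with $c(\alpha,\gamma)=\frac1a\log(1+2^ac_1)$.
\end{proof}

\subsection{Regularization}

Proposition~\ref{prop:free} says nothing when all higher orders are infinite. To cover that case, we truncate a decomposition of finite cost.

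\begin{lemma}\label{lem:trunc}
Let $(\rho_x,t_x)_{x\ge1}$ be a decomposition of $(\rho,\sigma)$ with finite cost, and let $\varrho_N=\sum_{x\le N}\rho_x$. Then $\Qz(\varrho_N\|\sigma)\to\Qz(\rho\|\sigma)<\infty$.
\end{lemma}

\begin{proof}
Put $\varrho_\infty=\rho$. For $x\le N\le\infty$, (A1) provides contractions $u_x$ and $m_{x,N}$ with
\begin{equation}
\rho_x^{1/2}=t_x^{1/2}u_x\sigma^{1/2}=m_{x,N}\varrho_N^{1/2},\qquad\sum_xu_x^\dagger u_x\le I,\qquad\sum_{x\le N}m_{x,N}^\dagger m_{x,N}\le I .
\end{equation}
For finite $N$ we thus have $\varrho_N=\sigma^{1/2}\sum_{x\le N}t_x^{1/2}u_x^\dagger m_{x,N}\varrho_N^{1/2}$. One factor $\varrho_N^{1/2}$ can be cancelled on the right, because $m_{x,N}=m_{x,N}s(\varrho_N)$. It follows that the operator in~\eqref{eq:defQ} for $(\varrho_N,\sigma)$ is
\begin{equation}\label{eq:XN}
X_N=\sum_{x\le N}t_x^{1/2}u_x^\dagger m_{x,N}\varrho_N^{\theta/2}.
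\end{equation}
By~\eqref{eq:CS} and~\eqref{eq:povm}, the tails of this sum are small uniformly in $N$:
\begin{equation}
\Big\|\sum_{J<x\le N}t_x^{1/2}u_x^\dagger m_{x,N}\varrho_N^{\theta/2}\Big\|_{2a}^{2a}\le\Big\|\sum_{J<x\le N}t_x\,m_{x,N}^\dagger m_{x,N}\Big\|_{a,\varrho_N}^a\le\sum_{x>J}t_x^a\Tr\rho_x .
\end{equation}
For fixed $x$, (A2) gives
\begin{equation}
(m_{x,N}-m_{x,\infty})\rho^{1/2}=m_{x,N}\big(\rho^{1/2}-\varrho_N^{1/2}\big)\to0\quad\text{in }L_2(\cM).
\end{equation}
These contractions vanish on the complement of $s(\rho)$, so $m_{x,N}\to m_{x,\infty}$ strongly. By (A2) again, each term of~\eqref{eq:XN} converges in $L_{2a}(\cM)$. Hence $X_N$ converges to some $X\in s(\sigma)L_{2a}(\cM)$. Taking limits in $\varrho_N^{(1+\theta)/2}=\sigma^{1/2}X_N$ shows that $X$ is the operator in~\eqref{eq:defQ} for $(\rho,\sigma)$.
\end{proof}

\begin{proposition}\label{prop:reg}
If $\DP(\rho\|\sigma)<\infty$, then $\lim_n\frac1n\DP(\rho^{\otimes n}\|\sigma^{\otimes n})=\Dz(\rho\|\sigma)$.
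\end{proposition}

\begin{proof}
The limit exists by subadditivity. As in~\cite{rubboli}, the DPI and the additivity of $\Dz$ show that it is at least $\Dz(\rho\|\sigma)$.

For the upper bound, suppose first that $\rho$ is dominated by a multiple of $\sigma$, and let $A=v^\dagger v$ as in~\eqref{eq:bounded}. Proposition~\ref{prop:free}, applied to $n$ copies, bounds the limit by $\log\|A\|_{b,\rho}$ for every $b>a$. Letting $b\downarrow a$ in~\eqref{eq:logconvex} gives the bound $\log\|A\|_{a,\rho}=\Dz(\rho\|\sigma)$. By scaling, the same holds for unnormalized pairs.

In general, fix a decomposition of finite cost, and put $\varepsilon_N=\sum_{x>N}t_x^a\Tr\rho_x$. For $\eta\in(0,1)$, split
\begin{equation}\label{eq:split}
(\rho,\sigma)=\big(\varrho_N,(1-\eta)\sigma\big)+\big(\rho-\varrho_N,\eta\sigma\big).
\end{equation}
The second pair has $\QP\le\eta^{-a}\varepsilon_N$. The previous paragraph applies to the first pair, since $\varrho_N\le(\max_{x\le N}t_x)\,\sigma$. So there is a $K=K(N,\eta)$ such that its $k$-th tensor power has $\QP\le Ky^k$ for all $k\ge0$, where $y=(1-\eta)^{-a}\Qz(\varrho_N\|\sigma)+\eta$. Expand the $n$-th tensor power of~\eqref{eq:split}. Subadditivity and submultiplicativity give
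\begin{equation}
\QP(\rho^{\otimes n}\|\sigma^{\otimes n})\le\sum_{k=0}^n\binom nkKy^k(\eta^{-a}\varepsilon_N)^{n-k}=K\big(y+\eta^{-a}\varepsilon_N\big)^n .
\end{equation}
Take $n$-th roots and let $n\to\infty$. Then let $N\to\infty$, using Lemma~\ref{lem:trunc}, and finally let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Item 1.} By submultiplicativity and the DPI, $\DP$ is finite on a tensor product of pairs if and only if it is finite on each factor. Together with Proposition~\ref{prop:reg}, this gives the formula for the limit. It also shows that $\Dbar$ inherits additivity from $\Dz$. The DPI for $\Dbar$ follows from those for $\DP$ and $\Dz$.

On an abelian algebra with $D_\alpha(\rho\|\sigma)<\infty$, cutting $\rho$ along the dyadic level sets of $\mathrm d\rho/\mathrm d\sigma$ gives a decomposition of finite cost. Thus $\Dbar$ is an extension of $D_\alpha$. Any extension $\D_\alpha$ satisfies $n\D_\alpha(\rho\|\sigma)\le\DP(\rho^{\otimes n}\|\sigma^{\otimes n})$ by additivity and the DPI. Hence $\D_\alpha\le\Dbar$.

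\emph{Item 2.} At an exceptional order, $\Dz<\infty=\DP$. Proposition~\ref{prop:free} then forces $D_{\gamma,\gamma-1}=\infty$ for every $\gamma>\alpha$. So no larger order is exceptional.

\emph{Item 3.} Let $\rho_0,\sigma_0$ be faithful noncommuting qubit states, and let $Q_0=\Qz(\rho_0\|\sigma_0)\ge1$. Define
\begin{equation}
\rho=\bigoplus_{n\ge1}p_n\,\rho_0^{\otimes n},\qquad\sigma=\bigoplus_{n\ge1}2^{-n}\sigma_0^{\otimes n},\qquad p_n=\big(c\,n^{-3/2}\,2^{-na}\,Q_0^{-n}\big)^{1/\alpha},
\end{equation}
where $c>0$ normalizes the summable sequence $p_n$. Then
\begin{equation}
\Qz(\rho\|\sigma)=\sum_np_n^\alpha2^{na}Q_0^n=c\sum_nn^{-3/2}<\infty .
\end{equation}
Compressing a decomposition of $(\rho,\sigma)$ to the blocks gives a decomposition of each block, and their costs add up to the original cost. By Proposition~\ref{prop:converse}, there is a $c'>0$ with $\QP(\rho_0^{\otimes n}\|\sigma_0^{\otimes n})\ge c'\sqrt n\,Q_0^n$ for all $n$. Therefore $\QP(\rho\|\sigma)\ge cc'\sum_nn^{-1}=\infty$.

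\emph{Item 4.} Let $\sigma_\varepsilon=(1-\varepsilon)\sigma+\varepsilon\rho$. The pair $(\rho,\sigma_\varepsilon)$ has a one-term decomposition with $t=1/\varepsilon$. By item 1,
\begin{equation}
\D_\alpha(\rho\|\sigma_\varepsilon)\le\Dz(\rho\|\sigma_\varepsilon)\le\Dz(\rho\|\sigma)-\log(1-\varepsilon).
\end{equation}
Lower semicontinuity lets us take $\varepsilon\to0$.
\end{proof}

\section{Multi-copy transformations}

We return to finite dimensions. Let $(p,q)$ be a classical pair with $p\ne q$, and let $(\rho,\sigma)$ be a quantum pair, each with coinciding supports. By~\cite[Corollary~10]{rubboli}, the optimal rate $R$ of exact conversion is the least ratio of a classical R\'enyi relative entropy of the input to its maximal extension on the output. Theorem~\ref{thm:sharp} limits how fast this rate can be approached.

\begin{corollary}\label{cor:overhead}
Suppose that $\rho$ and $\sigma$ do not commute, and that a channel maps $(p^{\otimes m},q^{\otimes m})$ to $(\rho^{\otimes n},\sigma^{\otimes n})$ with $n\ge1$. Then $mD_\alpha(p\|q)>n\Dz(\rho\|\sigma)$ for every $\alpha\in(2,\infty)$. If moreover $R=D_\alpha(p\|q)/\Dz(\rho\|\sigma)$ for some $\alpha\in(2,\infty)$, then, as $n\to\infty$,
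\begin{equation}
m\ge\frac nR+\frac{\frac12\log\frac{nF}{2\pi}+h-\kappa_\alpha}{(\alpha-1)D_\alpha(p\|q)}-o(1).
\end{equation}
The same statements hold with the arguments of both pairs exchanged.
\end{corollary}

\begin{proof}
The channel is a preparation, so $mD_\alpha(p\|q)\ge n\Dz(\rho\|\sigma)+\Delta_n/a$. Since $F>0$, Proposition~\ref{prop:converse} gives the second claim. It also gives $\Delta_{kn}\to\infty$ as $k\to\infty$, while submultiplicativity gives $\Delta_{kn}\le k\Delta_n$. Hence $\Delta_n>0$, which is the first claim.
\end{proof}

For noncommuting targets, the strict inequalities of order $\alpha\in(2,\infty)$ in the sufficient condition of~\cite[Theorem~9]{rubboli} are thus also necessary for multi-copy conversion. Only their non-strict forms were shown to be necessary there.

\appendix

\section{Useful facts on noncommutative $L_p$ spaces}\label{app}

We use H\"older's inequality, the identification $L_p(e\cM e)=eL_p(\cM)e$ for a projection $e$, and the following known results.

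\begin{description}
\item[(A1)] \emph{Factorization}~\cite[Appendix~A]{hiaibook}. If $0\le\xi\le\omega$ in $L_1(\cM)$, there is a contraction $u\in s(\xi)\cM s(\omega)$ with $\xi^{1/2}=u\,\omega^{1/2}$. Consequently, if $\sum_j\xi_j\le\omega$, the corresponding contractions satisfy $\sum_ju_j^\dagger u_j\le I$.

\item[(A2)] \emph{Continuity.} Let $1\le p<\infty$. The map $\xi\mapsto\xi^{1/p}$ is norm continuous from $L_1(\cM)_+$ to $L_p(\cM)$~\cite{kosaki2}. If a bounded sequence $u_N\in\cM$ converges strongly to $u$, then $u_N\xi\to u\xi$ in norm for every $\xi\in L_p(\cM)$~\cite[Lemma~2.3]{junge}.

\item[(A3)] \emph{Interpolation}~\cite{kosaki,hjx}. For faithful $\rho$, the norms $\|\cdot\|_{p,\rho}$ form the complex interpolation scale between $\|\cdot\|_\infty$ and $\|\cdot\|_{1,\rho}$. On a finite algebra they can be computed from the density of $\rho$ with respect to a faithful normal finite trace. A $\rho$-preserving normal conditional expectation contracts these norms, and the inclusion of its range is isometric. Interpolation also gives
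\begin{align}
\|B\|_{b,\rho}&\le\|B\|_{a,\rho}^{a/b}\,\|B\|_\infty^{1-a/b}\qquad(1\le a\le b),\label{eq:logconvex}\\
\Big\|\sum_xt_xM_x\Big\|_{a,\rho}&\le\Big(\sum_x|t_x|^a\rho(M_x)\Big)^{1/a}\label{eq:povm}
\end{align}
for finitely many $M_x\ge0$ with $\sum_xM_x\le I$. Inequality~\eqref{eq:povm} follows from its elementary cases $a=1$ and $a=\infty$.

\item[(A4)] \emph{Haagerup reduction}~\cite[Theorem~2.1 and its proof]{hjx}. Let $\rho$ be a faithful normal state on $\cM$. There are a von Neumann algebra $\mathcal R\supseteq\cM$, a faithful normal conditional expectation $\mathcal E:\mathcal R\to\cM$, and subalgebras $\mathcal R_k\subseteq\mathcal R$ with the following properties. On each $\mathcal R_k$, the state $\hat\rho=\rho\circ\mathcal E$ has a bounded and boundedly invertible density with respect to a faithful normal finite trace. There are $\hat\rho$-preserving normal conditional expectations $\mathcal E_k:\mathcal R\to\mathcal R_k$, and $\mathcal E_k(B)\to B$ strongly for every $B\in\mathcal R$.
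\end{description}

\begin{thebibliography}{99}
\bibitem{matsumoto} K.~Matsumoto, \emph{A new quantum version of $f$-divergence}, arXiv:1311.4722.
\bibitem{hiai} F.~Hiai, \emph{Quantum $f$-divergences in von Neumann algebras. II. Maximal $f$-divergences}, J. Math. Phys. \textbf{60}, 012203 (2019).
\bibitem{rubboli} R.~Rubboli, \emph{Maximal R\'enyi relative entropy for $\alpha>2$}, arXiv:2608.01124.
\bibitem{audenaert} K.~M.~R. Audenaert and N.~Datta, \emph{$\alpha$-$z$-R\'enyi relative entropies}, J. Math. Phys. \textbf{56}, 022202 (2015).
\bibitem{roy} P.~Roy, \emph{Characterization of additive quantum R\'enyi divergences}, arXiv:2612.50025.
\bibitem{sbt} D.~Sutter, M.~Berta, and M.~Tomamichel, \emph{Multivariate trace inequalities}, Commun. Math. Phys. \textbf{352}, 37 (2017).
\bibitem{rissanen} J.~Rissanen, \emph{Fisher information and stochastic complexity}, IEEE Trans. Inf. Theory \textbf{42}, 40 (1996).
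\bibitem{kato} S.~Kato, \emph{On $\alpha$-$z$-R\'enyi divergence in the von Neumann algebra setting}, J. Math. Phys. \textbf{65}, 042202 (2024); S.~Kato and Y.~Ueda, \emph{A remark on non-commutative $L^p$-spaces}, Studia Math. \textbf{275} (2024).
\bibitem{hj} F.~Hiai and A.~Jen\v{c}ov\'a, \emph{$\alpha$-$z$-R\'enyi divergences in von Neumann algebras: data processing inequality, reversibility, and monotonicity properties in $\alpha,z$}, Commun. Math. Phys. \textbf{405}, 271 (2024).
\bibitem{bft} M.~Berta, O.~Fawzi, and M.~Tomamichel, \emph{On variational expressions for quantum relative entropies}, Lett. Math. Phys. \textbf{107}, 2239 (2017).
\bibitem{ff} H.~Fawzi and O.~Fawzi, \emph{Defining quantum divergences via convex optimization}, Quantum \textbf{5}, 387 (2021).
\bibitem{bg} O.~E. Barndorff-Nielsen and R.~D. Gill, \emph{Fisher information in quantum statistics}, J. Phys. A \textbf{33}, 4481 (2000).
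\bibitem{fi} A.~Fujiwara and H.~Imai, \emph{A fibre bundle over manifolds of quantum channels and its application to quantum statistics}, J. Phys. A \textbf{41}, 255304 (2008).
\bibitem{hayashi} M.~Hayashi, \emph{Optimal sequence of quantum measurements in the sense of Stein's lemma in quantum hypothesis testing}, J. Phys. A \textbf{35}, 10759 (2002).
\bibitem{fgr} O.~Fawzi, L.~Gao, and M.~Rahaman, \emph{Asymptotic equipartition theorems in von Neumann algebras}, arXiv:2212.14700.
\bibitem{hiaibook} F.~Hiai, \emph{Quantum $f$-Divergences in von Neumann Algebras} (Springer, 2021).
\bibitem{kosaki2} H.~Kosaki, \emph{Applications of uniform convexity of noncommutative $L^p$-spaces}, Trans. Amer. Math. Soc. \textbf{283}, 265 (1984).
\bibitem{junge} M.~Junge, \emph{Doob's inequality for non-commutative martingales}, J. Reine Angew. Math. \textbf{549}, 149 (2002).
\bibitem{kosaki} H.~Kosaki, \emph{Applications of the complex interpolation method to a von Neumann algebra: non-commutative $L^p$-spaces}, J. Funct. Anal. \textbf{56}, 29 (1984).
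\bibitem{hjx} U.~Haagerup, M.~Junge, and Q.~Xu, \emph{A reduction method for noncommutative $L_p$-spaces and applications}, Trans. Amer. Math. Soc. \textbf{362}, 2125 (2010).
\end{thebibliography}

\end{document}
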